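\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\iu}{\mathrm i}
\newcommand{\musc}{\mu_{\mathrm{sc}}}

\title{\textbf{The law of the iterated logarithm for linear spectral statistics of Wigner matrices}}
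\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear spectral statistics of Wigner matrices satisfy a central limit theorem. Their almost sure fluctuations along the corners of one infinite array are much less understood, and the known sharp results of this kind concern extreme eigenvalues. In this paper we prove the law of the iterated logarithm for linear spectral statistics, in Strassen's functional form and uniformly in the test function. We assume four moments off the diagonal and two on the diagonal, and we show that these conditions are necessary. The derivative of the test function needs only some positive order of smoothness in $L^1$, and the law fails at order zero. The proof follows the log-determinant along a curve on which its one-step differences are martingale differences, up to a remainder that is negligible on the scale $\sqrt{\log\log n}$. It also gives an almost sure approximation of the Chebyshev statistics in terms of independent Brownian motions.
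\end{abstract}

\tableofcontents

\section{Introduction}

The law of the iterated logarithm (LIL) is the almost sure counterpart of the central limit theorem (CLT). For sums of centred i.i.d.\ variables it holds exactly when the variance is finite \citep{HW,Str66}. Its functional form is due to \citet{Str64}, and its version for empirical distributions to \citet{Fin}. We study the same question for the empirical distribution of the eigenvalues of a growing random matrix. Specifically, let $X_n$ be the upper left $n\times n$ corner of an infinite real symmetric Wigner array, and let $H_n=X_n/\sqrt n$. The centred \emph{linear spectral statistic} (LSS) with test function $f$ is
\[
 \Lambda_n(f):=\Tr f(H_n)-n\int f\dif\musc,\qquad
 \musc(\mathrm dx):=\frac{\sqrt{(4-x^2)_+}}{2\pi}\dif x .
\]
For smooth $f$, it converges in law to a Gaussian variable with some variance $\sigma^2(f)$. We ask under which conditions
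\begin{equation}\label{eq:question}
 \limsup_{n\to\infty}\frac{\Lambda_n(f)}{\sqrt{2\log\log n}}=\sigma(f)\qquad\text{almost surely.}
\end{equation}

The distributional theory of LSS is well developed. See \citet{Joh}, \citet{BaiYao} and \citet{LP} for the CLT, and \citet{Shc} and \citet{SW} for test functions of low regularity. \citet{Bor} identified the joint limit for several corners with a Gaussian free field. The almost sure information available for a general LSS consists of upper bounds. Under a logarithmic Sobolev inequality, the concentration inequality of \citet{GZ} bounds the fluctuations by $O(\sqrt{\log n})$. Eigenvalue rigidity gives $n^{o(1)}$ under weaker assumptions on the entries \citep{EYY,LY,GNT}.

Sharp almost sure results are known at the spectral edge. \citet{Kal} asked for an analogue of the LIL for the largest eigenvalue. The answer is the law of fractional logarithm, proved for the GUE by \citet{PZ} and \citet{BBBK}, and for Wigner matrices by \citet{BCEHK}. It has since been extended to complex sample covariance matrices \citep{Yang} and to Gaussian $\beta$ corners \citep{BX}. For Haar unitary matrices, \citet{BHNY} obtained iterated logarithm results by writing the log-characteristic polynomial at one point as a sum of independent terms. To our knowledge, the general question \eqref{eq:question} has remained open.

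In this work we prove \eqref{eq:question} under the optimal moment conditions. The law holds simultaneously for a class of test functions that contains the Sobolev spaces $H^s_{\mathrm{loc}}$ with $s>1$, all convex functions, and all cusps $|x-E|^\gamma$ with $\gamma>0$. We also determine the limit points of the whole normalized process, indexed by the test function and the size of the corner.

The proof is built on one-step differences of an LSS. To leading order such a difference is a quadratic form in the new row; see \citet{ES} for Wigner matrices. \citet{BCLQ} summed these differences, for sequential Fisher matrices and analytic test functions, into a martingale with a Brownian weak limit. We use the same kind of decomposition. For an almost sure theorem, the drift caused by earlier fluctuations must be controlled over the entire history. We cancel it by evaluating $\log\det(z-X_k)$ at the moving point $z=w+k/w$. This is a discrete form of the method of characteristics \citep[see, e.g.,][]{HL,GH}, written in the coordinate used by \citet{Bor}. What remains is quadratic in the innovations, so laws of large numbers control it with four moments.

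Section \ref{sec:main} states the one-step identity, the almost sure invariance principle, the LIL and its converse. The four theorems are proved in Sections \ref{sec:asip}--\ref{sec:sharp}. The Appendix states the results that we quote and proves the remaining technical estimates.

We close this section with notation. We put $\ell_n:=\sqrt{2\log\log n}$ for $n\ge3$, and $\C^+$ is the open upper half-plane. Logarithms are principal. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. With $F$ the distribution function of $\musc$, we set
\[
 D_n(E):=\#\{i:\lambda_i(H_n)\le E\}-nF(E),\qquad \Delta_n:=\sup_E|D_n(E)|,
\]
and $\Lambda_0:=0$, $\Delta_0:=0$. Conditional expectation given $X_k$ is written $\E_k$. The relation $a\lesssim b$ means $a\le Cb$ for a deterministic constant $C$, which may depend on the entry laws and on fixed parameters. In almost sure statements, the constant in $O(\cdot)$ may be random.

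\section{Main Results}\label{sec:main}

\subsection{One-step difference and Brownian approximation}

We work under the following assumptions.

\begin{assumption}[Wigner array]\label{asm:A}
The real variables $x_{ij}$, $1\le i\le j$, are independent and centred, and $x_{ji}=x_{ij}$. The diagonal entries are identically distributed. The off-diagonal entries are identically distributed with variance one.
\end{assumption}

\begin{assumption}[Moments]\label{asm:B}
$\E x_{11}^2<\infty$ and $\nu_4:=\E x_{12}^4<\infty$.
\end{assumption}

Define the Chebyshev polynomials by $\phi_m(2\cos\theta)=2\cos m\theta$ for $m\geq 1$ and $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$ for $j\geq0$. The $U_j$ are orthonormal for $\musc$, and $\int\phi_m\dif\musc=-\one\{m=2\}$. For large $|\omega|$,
\begin{equation}\label{eq:gen}
 \log\Bigl(1-\frac x\omega+\frac1{\omega^2}\Bigr)=-\sum_{m\ge1}\frac{\phi_m(x)}{m\omega^m},
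 \qquad \frac1{\omega+\omega^{-1}-x}=\sum_{j\ge0}\frac{U_j(x)}{\omega^{j+1}} .
\end{equation}
For $w\in\C^+$ with $|w|^2>k$, put
\begin{equation}\label{eq:zk}
 z_k=z_k(w):=w+\frac kw,\qquad\text{so that}\qquad \im z_k=\Bigl(1-\frac k{|w|^2}\Bigr)\im w>0 .
\end{equation}
The map $w\mapsto z_k(w)$ is a bijection from this domain onto $\C^+$. By \eqref{eq:gen} and analytic continuation,
\begin{equation}\label{eq:Phi}
 \Phi_k(w):=\Lambda_k\bigl(\log(z_k-\sqrt k\,\cdot\,)\bigr)=\Tr\log(z_k-X_k)-k\log w-\frac{k^2}{2w^2}.
\end{equation}
Let $y_k:=(x_{1k},\dots,x_{k-1,k})^{\top}$ be the new column, and define
\[
 R_k:=(z_k-X_{k-1})^{-1},\qquad e_k:=\Tr R_k-\frac kw,\qquad Q_k:=x_{kk}+y_k^{\top}R_ky_k-\Tr R_k .
\]
For fixed $w$, the $Q_k$ are martingale differences. The next proposition is deterministic. Its point is that the accumulated fluctuation $e_k$ does not appear to first order.

\begin{proposition}[One-step difference]\label{pro:step}
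Let $\psi(u):=\log(1-u)+u$. For $k\geq1$ and $w\in\C^+$ with $|w|^2>k$,
\begin{equation}\label{eq:step}
 \Phi_k(w)-\Phi_{k-1}(w)+\frac{Q_k}w=\frac1{2w^2}+\psi\Bigl(\frac{e_k+Q_k}w\Bigr)-\Tr\psi\Bigl(\frac{R_k}w\Bigr).
\end{equation}
If also $|w|\im z_k\ge2$, the modulus of the right side is at most
\begin{equation}\label{eq:stepbound}
 \frac C{|w|^2}\Bigl(1+\log\frac{|w|}{\im z_k}\Bigr)\bigl(1+\|R_k\|_F^2+|e_k|^2+|Q_k|^2\bigr),
\end{equation}
where $C$ is an absolute constant.
\end{proposition}

We prove this in Section \ref{sec:step}. To describe the Gaussian approximation, set
\[
 \sigma_1^2:=\E x_{11}^2,\qquad \sigma_2^2:=2(\nu_4-1),\qquad \sigma_m^2:=2m\quad(m\ge3).
\]
For a locally bounded function $h$, let $J_1h:=h$ and
\[
 (J_mh)(t):=\sqrt m\Bigl(h(t)-\frac{m-1}2\int_0^1u^{(m-3)/2}h(tu)\dif u\Bigr),\qquad m\ge2 .
\]
The operator $J_m$ commutes with rescaling of time, and $\sup_{[0,t]}|J_mh|\le2\sqrt m\sup_{[0,t]}|h|$. If $h(0)=0$ and $h$ has locally bounded variation, integration by parts gives
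\begin{equation}\label{eq:J}
 (J_mh)(t)=\sqrt m\int_0^t(u/t)^{(m-1)/2}\dif h(u).
\end{equation}

\begin{theorem}[Almost sure invariance principle]\label{thm:asip}
Let Assumptions \ref{asm:A} and \ref{asm:B} hold. On an extension of the probability space there are independent standard Brownian motions $W_1,W_2,\dots$ such that, almost surely, for every $m\ge1$,
\[
 \sqrt n\,\Lambda_n(\phi_m)=\sigma_m(J_mW_m)(n)+o(\sqrt n\,\ell_n).
\]
\end{theorem}

Section \ref{sec:asip} contains the proof. The process $s\mapsto\exp(-s/2)(J_mW_m)(\exp s)$ is a stationary Ornstein--Uhlenbeck process with covariance $\exp(-m|s-s'|/2)$, in agreement with the weak limit in \citet{Bor}.

\subsection{Law of the iterated logarithm}

For $0<\alpha<1$ and a locally absolutely continuous $f:\R\to\R$, let
\[
 \|f\|_\alpha:=\|f'\|_{L^1}+\sup_{s\ne0}\frac{\|f'(\cdot+s)-f'\|_{L^1}}{|s|^\alpha},
 \qquad \mathcal B_\alpha:=\{f:\|f\|_\alpha\le1\}.
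\]
We call $f:\R\to\R$ \emph{admissible} if it agrees on $[-3,3]$ with a function $g$ such that $\|g\|_\alpha<\infty$ for some $\alpha\in(0,1)$. The examples listed in the introduction are admissible. The next theorem lets us pass from polynomials to this class.

\begin{theorem}[Uniform bound]\label{thm:bound}
Let Assumptions \ref{asm:A} and \ref{asm:B} hold, and let $0<\alpha<1$. Then
\[
 \sup_{n\ge3}\ \sup_{f\in\mathcal B_\alpha}\frac{|\Lambda_n(f)|}{\ell_n}<\infty\qquad\text{almost surely.}
\]
\end{theorem}

This is proved in Section \ref{sec:bound}. The variance in the CLT is
\[
 \sigma^2(f):=\sum_{m\ge1}\sigma_m^2\hat f_m^2,\qquad \hat f_m:=\frac1\pi\int_0^\pi f(2\cos\theta)\cos m\theta\dif\theta .
\]
Let $\mathcal S$ be the set of sequences $h=(h_m)_{m\ge1}$ of absolutely continuous functions on $[0,1]$ with $h_m(0)=0$ and $\sum_m\int_0^1(h_m')^2\le1$. For $0\le t\le1$, define
\[
 \mathbb L_n(t,f):=\frac{\sqrt{\lfloor nt\rfloor}\,\Lambda_{\lfloor nt\rfloor}(f)}{\sqrt{2n\log\log n}},
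 \qquad \kappa_h(t,f):=\sum_{m\ge1}\sigma_m\hat f_m\,(J_mh_m)(t).
\]
Our main result is the following.

\begin{theorem}[Functional LIL]\label{thm:lil}
Let Assumptions \ref{asm:A} and \ref{asm:B} hold, and let $0<\alpha<1$. Almost surely, the sequence $(\mathbb L_n)$ is relatively compact for uniform convergence on $[0,1]\times\mathcal B_\alpha$, and its set of limit points is $\{\kappa_h:h\in\mathcal S\}$.
\end{theorem}

\begin{corollary}\label{cor:lil}
Under Assumptions \ref{asm:A} and \ref{asm:B}, there is an event of probability one on which, for every admissible $f$, the set of limit points of $\Lambda_n(f)/\sqrt{2\log\log n}$ is $[-\sigma(f),\sigma(f)]$. In particular, \eqref{eq:question} holds.
\end{corollary}

Both statements are proved in Section \ref{sec:lil}.

\begin{remark}
For $f(x)=|x|$, the odd coefficients vanish and $\hat f_{2j}=4(-1)^{j-1}/(\pi(4j^2-1))$. Since $\sum_{j\geq1} j/(4j^2-1)^2=1/8$, the trace norm satisfies
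\[
 \limsup_{n\to\infty}\frac{\Tr|H_n|-8n/(3\pi)}{\sqrt{\log\log n}}=\frac{4\sqrt{4\nu_4-3}}{3\pi}\qquad\text{almost surely.}
\]
\end{remark}

The last theorem, proved in Section \ref{sec:sharp}, shows that neither Assumption \ref{asm:B} nor the condition $\alpha>0$ can be dropped.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let Assumption \ref{asm:A} hold.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\limsup_n|\Lambda_n(f)|/\ell_n<\infty$ with positive probability, for $f(x)=x$ and for $f(x)=x^2$. Then Assumption \ref{asm:B} holds.
\item Under Assumption \ref{asm:B}, there is a deterministic absolutely continuous $f$ with $f'\in L^1(\R)$ such that $\limsup_n|\Lambda_n(f)|/\ell_n=\infty$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not characterize all individual functions for which \eqref{eq:question} holds. Some functions with $\sigma(f)<\infty$, including some Lipschitz functions, are not admissible, and our proof does not cover them.
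\end{remark}

\section{Proof of Theorem \ref{thm:asip}}\label{sec:asip}

Write $\zeta_{ik}:=x_{ik}^2-1$ and $A_{k,m}:=U_{m-2}(X_{k-1}/\sqrt k)$. Define
\[
 \xi_{k,1}:=x_{kk},\qquad \xi_{k,m}:=\frac{y_k^{\top}A_{k,m}y_k-\Tr A_{k,m}}{\sqrt k}\quad(m\ge2),\qquad S_m(t):=\sum_{k\le t}\xi_{k,m}.
\]
In particular, $\xi_{k,2}=k^{-1/2}\sum_{i<k}\zeta_{ik}$. Since $J_m$ is bounded for the supremum norm, the theorem is a consequence of two lemmas.

\begin{lemma}[Linearization]\label{lem:lin}
Almost surely, $\sqrt n\Lambda_n(\phi_m)=\sqrt m\,(J_mS_m)(n)+O(\sqrt n)$ for every $m$.
\end{lemma}

\begin{lemma}[Gaussian coupling]\label{lem:couple}
On an extension of the probability space there are independent standard Brownian motions $W_m$ such that, almost surely, for every $m$,
\[
 \sup_{t\le n}\bigl|\sqrt m\,S_m(t)-\sigma_mW_m(t)\bigr|=o(\sqrt n\,\ell_n).
\]
\end{lemma}

Both proofs use the following decomposition. Let $\mathcal H$ be the Hilbert space of sequences with norm $\|\xi\|_{\mathcal H}^2=\sum_{m\geq1}100^{1-m}\xi_m^2$. Let $\mathcal E_k:=\{\|X_{k-1}\|\le3\sqrt k\}$. By Lemma \ref{lem:apriori}(i), almost surely $\mathcal E_k$ holds for all large $k$. On $\mathcal E_k$ we have $\|A_{k,m}\|\le3^{m-2}$, and $\|R_k\|\le2/|w|$ for $|w|\ge10\sqrt k$. For $m\ge3$, split $\one_{\mathcal E_k}\xi_{k,m}=\xi^d_{k,m}+\xi^o_{k,m}$, where
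\[
 \xi^d_{k,m}:=\frac{\one_{\mathcal E_k}}{\sqrt k}\sum_{i<k}\zeta_{ik}(A_{k,m})_{ii},\qquad
 \xi^o_{k,m}:=\frac{\one_{\mathcal E_k}}{\sqrt k}\sum_{i\ne j}x_{ik}x_{jk}(A_{k,m})_{ij}.
\]
We regard $\xi_k^d$ and $\xi_k^o$ as elements of $\mathcal H$ whose first two coordinates vanish. Lemma \ref{lem:quad}(i) and Minkowski's inequality give
\begin{equation}\label{eq:off}
 \E_{k-1}(\xi^o_{k,m})^4\le C\,81^m,\qquad \E_{k-1}\|\xi^o_k\|_{\mathcal H}^4\le C,
\end{equation}
with $C$ independent of $k$ and $m$.

For the diagonal part, $\E_{k-1}\|\xi_k^d\|_{\mathcal H}^2=(\nu_4-1)\beta_k$, where
\[
 \beta_k:=\frac{\one_{\mathcal E_k}}k\sum_{m\ge3}100^{1-m}\sum_i(A_{k,m})_{ii}^2
 =\frac{\one_{\mathcal E_k}}\pi\int_0^\pi\sum_i\Bigl|(R_k)_{ii}-\frac1w\Bigr|^2\dif\theta,
 \qquad w=10\sqrt k\exp(\iu\theta).
\]
The second equality follows from \eqref{eq:gen}, Parseval's identity and conjugation symmetry. On $\mathcal E_k$ the integrand is at most one. By Lemma \ref{lem:apriori}(ii), its expectation is at most $C/(k\sin^4\theta)$. Hence $\E\beta_k\lesssim k^{-1/4}$. The series $\sum_k\beta_k/k$ and $\sum_k\|\xi_k^d\|_{\mathcal H}^2/k$ therefore converge almost surely, as does the $L^2$-bounded martingale $\sum_kk^{-1/2}\xi^d_{k,m}$. By Kronecker's lemma,
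\begin{equation}\label{eq:diag}
 \sum_{k\le n}\bigl(\beta_k+\|\xi_k^d\|_{\mathcal H}^2\bigr)=o(n),\qquad \sum_{k\le n}\xi^d_{k,m}=o(\sqrt n)\qquad\text{a.s.}
\end{equation}

\subsection{Proof of Lemma \ref{lem:lin}}

By \eqref{eq:gen}, for large $|w|$,
\begin{equation}\label{eq:laurent}
 \Phi_k(w)=-\sum_{m\ge1}\frac{k^{m/2}\Lambda_k(\phi_m)}{mw^m},\qquad
 Q_k=\sum_{m\ge1}\Bigl(\frac{\sqrt k}w\Bigr)^{m-1}\xi_{k,m}.
\end{equation}
Take $k$ so large that $\|X_k\|\le3\sqrt k$ and $\Delta_{k-1}\le\sqrt k$. Then $\mathcal E_k$ holds, $|x_{kk}|\le3\sqrt k$ and $\|y_k\|^2\le9k$. For $|w|\ge10\sqrt k$ we obtain $\|R_k/w\|<1/2$ and
\[
 \Bigl|\frac{e_k+Q_k}w\Bigr|=\frac{|x_{kk}+y_k^{\top}R_ky_k-k/w|}{|w|}\le\frac3{10}+\frac{19}{100}<\frac12 .
\]
Thus the right side of \eqref{eq:step} is analytic on $|w|\ge10\sqrt k$.

On the circle $|w|=10\sqrt k$ we have $\|R_k\|_F\le1$. Also $|e_k|\lesssim1$ by \eqref{eq:ek}, because the integrand there is supported in $[-3\sqrt k,3\sqrt k]$. Since $|\psi(u)|\le|u|^2$ for $|u|\le1/2$, the right side of \eqref{eq:step} is bounded on this circle by $C(1+|Q_k|^2)/k$. The mean of $|Q_k|^2$ over the circle is $\|\xi_k\|_{\mathcal H}^2$. Cauchy's formula for the coefficient of $w^{-m}$, together with \eqref{eq:laurent}, now gives
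\begin{equation}\label{eq:coef}
 \bigl|k^{m/2}\Lambda_k(\phi_m)-(k-1)^{m/2}\Lambda_{k-1}(\phi_m)-mk^{(m-1)/2}\xi_{k,m}\bigr|\le C_mk^{m/2-1}\bigl(1+\|\xi_k\|_{\mathcal H}^2\bigr).
\end{equation}
Almost surely $\sum_{k\le n}\|\xi_k\|_{\mathcal H}^2=O(n)$, where the sum starts at a sufficiently large index. For the first two coordinates this is Lemma \ref{lem:apriori}(iii), and for $\xi_k^d$ it is \eqref{eq:diag}. For $\xi_k^o$ it follows from \eqref{eq:off} and the strong law for martingale differences with bounded variances. Summing \eqref{eq:coef} and using \eqref{eq:J}, we find for $m\ge2$ that
\[
 \sqrt n\Lambda_n(\phi_m)=m\sum_{k\le n}(k/n)^{(m-1)/2}\xi_{k,m}+O(\sqrt n)=\sqrt m\,(J_mS_m)(n)+O(\sqrt n).
\]
For $m=1$ we have $\sqrt n\Lambda_n(\phi_1)=S_1(n)$ exactly.\qed

\subsection{Proof of Lemma \ref{lem:couple}}

\emph{Step 1: truncation of the second coordinate.} For $r\ge1$, let $\zeta_{ik}^{(r)}$ be $\zeta_{ik}\one\{|\zeta_{ik}|>r\}$ minus its mean. Put $T_n^{(r)}:=\sum_{i<k\le n}\zeta_{ik}^{(r)}$ and $\varepsilon_r:=\|\zeta^{(r)}_{12}\|_{L^2}+1/r$, so that $\varepsilon_r\to0$. By Lemma \ref{lem:classical}(i), we can choose integers $n_1\geq4$ and $n_{r+1}\ge4n_r$ with
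\[
 \Prob\bigl(|T_n^{(r)}|>\varepsilon_rn\ell_n\text{ for some }n\ge n_r\bigr)\le2^{-r}.
\]
Let $r(k):=r$ for $n_r<k\le n_{r+1}$, and $r(k):=1$ for $k\le n_1$. Almost surely, for all large $r$ and all $n>n_r$, block $r$ contributes at most $2\varepsilon_r\min(n,n_{r+1})\ell_n$ in absolute value to $\sum_{i<k\le n}\zeta_{ik}^{(r(k))}$. Since $n_r$ grows geometrically, this sum is $o(n\ell_n)$. Define
\[
 \gamma_{k,1}:=0,\qquad\gamma_{k,2}:=\frac1{\sqrt k}\sum_{i<k}\bigl(\zeta_{ik}-\zeta_{ik}^{(r(k))}\bigr),\qquad \gamma_{k,m}:=\xi^o_{k,m}\quad(m\ge3).
\]
Summation by parts for $m=2$, and \eqref{eq:diag} for $m\ge3$, show that
\begin{equation}\label{eq:gamma}
 S_m(n)=\sum_{k\le n}\gamma_{k,m}+o(\sqrt n\,\ell_n)\qquad\text{a.s., for }m\ge2 .
\end{equation}
Moreover, $\E(\gamma_{k,2}-\xi_{k,2})^2\to0$ and $\E\gamma_{k,2}^4\lesssim1+r(k)^2/k\lesssim1$.

\emph{Step 2: the conditional laws.} Let $\pi_k$ be the conditional law of $\gamma_k\in\mathcal H$ given $X_{k-1}$. Let $\pi_\infty$ be the centred Gaussian law on $\mathcal H$ with first coordinate zero and with independent coordinates of variance $\sigma_m^2/m$ for $m\ge2$. Let $\mathcal W_k$ be the quadratic Wasserstein distance between $\pi_k$ and $\pi_\infty$. It is bounded by \eqref{eq:off} and Step 1. We claim that
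\begin{equation}\label{eq:wass}
 \sum_{k\le n}\mathcal W_k^2=o(n)\qquad\text{a.s.}
\end{equation}

Fix an outcome for which \eqref{eq:diag} and the almost sure statements of Lemma \ref{lem:apriori}(i) hold. Then $k^{-1}\Tr A_{k,m}A_{k,m'}\to\one\{m=m'\}$ by orthonormality of the $U_j$. Also $\beta_k\to0$ along a set of integers of density one. Along that set, for $m,m'\geq3$, the same trace limits hold for the matrices $A^o_{k,m}$ obtained by deleting the diagonal.

Apply Lemma \ref{lem:quad}(ii) along this set to $c_2I+\sum_{m=3}^dc_mA^o_{k,m}$, for arbitrary real $c_2,\dots,c_d$. The limiting variance is $(\nu_4-1)c_2^2+2\sum_{m=3}^dc_m^2$. Hence the finite-dimensional marginals of $\pi_k$ converge to those of $\pi_\infty$. The fourth moment bounds give convergence of these marginals in Wasserstein distance. By \eqref{eq:off}, the coordinates $m>d$ contribute at most $C(9/100)^d$ to the second moment in $\mathcal H$. So $\mathcal W_k\to0$ along a set of density one, which proves \eqref{eq:wass}.

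\emph{Step 3: construction.} We use successive conditional couplings, as in \citet{BP}. First construct $W_1$ by Lemma \ref{lem:classical}(ii), using only the diagonal entries and independent auxiliary randomness. This settles $m=1$. Let $\mathcal G_k$ be generated by $W_1$, the whole diagonal, $y_1,\dots,y_k$, and new independent uniform variables $\Theta_1,\dots,\Theta_k$. The law of $\gamma_k$ given $\mathcal G_{k-1}$ is still $\pi_k$.

Optimal couplings can be selected measurably \citep[Corollary 5.22]{Vil}. We can therefore use $\Theta_k$ to construct a $\mathcal G_k$-measurable $g_k$ whose law given $\mathcal G_{k-1}$ is $\pi_\infty$ and which satisfies
\[
 \E\bigl(\|\gamma_k-g_k\|_{\mathcal H}^2\mid\mathcal G_{k-1}\bigr)=\mathcal W_k^2 .
\]
The $g_k$ are i.i.d.\ and independent of $W_1$. For each $m$, the martingale differences $\gamma_{k,m}-g_{k,m}$ have bounded fourth moments. By \eqref{eq:wass} and Lemma \ref{lem:mart}(ii), their partial sums are $o(\sqrt n\ell_n)$.

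Interpolate the Gaussian random walks $\sum_{k\le n}g_{k,m}$ by independent Brownian bridges. This gives independent standard Brownian motions with $\sqrt m\sum_{k\le n}g_{k,m}=\sigma_mW_m(n)$; if $\sigma_m=0$, take any independent Brownian motion. The oscillation of $W_m$ on unit subintervals of $[0,n]$ is almost surely $O(\sqrt{\log n})$. Together with \eqref{eq:gamma}, this proves the lemma.\qed

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

Let $P_\eta(x):=\eta/(\pi(x^2+\eta^2))$ be the Poisson kernel. As in \citet{Shc} and \citet{SW}, we decompose the test function into scales. The required estimate at each scale is the following.

\begin{lemma}\label{lem:scale}
For every $\varepsilon>0$, almost surely,
\[
 \sup_{n\ge3}\ \sup_{0<\eta\le1}\ \frac{\eta^\varepsilon\|P_\eta*D_n\|_{L^\infty}}{\ell_n}<\infty .
\]
\end{lemma}

To deduce the theorem, let $f\in\mathcal B_\alpha$ and $\eta_j=2^{-j}$. Since $\alpha<1$,
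\begin{equation}\label{eq:poisson}
 \|f'-P_\eta*f'\|_{L^1}\le\int P_\eta(s)|s|^\alpha\dif s\lesssim\eta^\alpha .
\end{equation}
Integration by parts and the identity $P_{2\eta}=P_\eta*P_\eta$ give
\[
 -\Lambda_n(f)=\int f'D_n=\int f'\,(P_1*D_n)+\sum_{j\ge1}\int(f'-P_{\eta_j}*f')\,(P_{\eta_j}*D_n).
\]
By \eqref{eq:poisson} and Lemma \ref{lem:scale} with $\varepsilon=\alpha/2$, this is $O(\ell_n)$ uniformly in $f\in\mathcal B_\alpha$. It remains to prove the lemma.

\subsection{Proof of Lemma \ref{lem:scale}}

Fix $0<\varepsilon<1/3$. It suffices to prove the bound with $3\varepsilon$ in place of $\varepsilon$. Throughout, $N$ is a large power of two, $\delta\in[N^{-1/20},1/2]$ is a power of two, and $L:=\log(1/\delta)$. Let
\[
 \mathcal D_N:=\{w\in\C^+:\sqrt{N/2}\le|w|\le8\sqrt N\},\qquad
 I=I(w,\delta):=\{1\le k\le N:\im z_k(w)\ge\delta\sqrt N\}.
\]
By \eqref{eq:zk}, $I$ is an initial interval of integers, and $1-k/|w|^2\ge\delta/8$ for $k\in I$ and $w\in\mathcal D_N$. All estimates below are uniform in $w\in\mathcal D_N$ and $\delta$. Empty sums and maxima are zero.

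\emph{Step 1: resolvent bounds.} Let $\Omega_k:=\{\Delta_{k-1}\le N^{1/10}\}$, an event determined by $X_{k-1}$. By Lemma \ref{lem:apriori}(i), almost surely all of $\Omega_1,\dots,\Omega_N$ hold when $N$ is large. On $\Omega_k$, for $k\in I$, Lemma \ref{lem:apriori}(ii) gives $|e_k|\le1\le\im z_k$. Therefore
\[
 \|R_k\|_F^2=\frac{-\im\Tr R_k}{\im z_k}\le\frac k{|w|^2-k}+1=\frac{|w|^2}{|w|^2-k}.
\]
It follows that
\begin{equation}\label{eq:ward}
 \one_{\Omega_k}\|R_k\|_F^2\le\frac8\delta\quad(k\in I),\qquad
 \frac1{|w|^2}\sum_{k\in I}\one_{\Omega_k}\|R_k\|_F^2\le\sum_{k\in I}\frac1{|w|^2-k}\lesssim L .
\end{equation}

\emph{Step 2: decomposition of the martingale.} On $\Omega_k$,
\[
 Q_k=x_{kk}+\frac{\sqrt k}w\xi_{k,2}+Y_k+V_k,
\]
where
\[
 Y_k:=\sum_{i<k}\zeta_{ik}\Bigl((R_k)_{ii}-\frac1w\Bigr),\qquad
 V_k:=\one_{\Omega_k}\sum_{i\ne j}x_{ik}x_{jk}(R_k)_{ij}.
\]
Both are martingale differences. For $k\in I$, Lemmas \ref{lem:apriori}(ii) and \ref{lem:quad}(i) and \eqref{eq:ward} yield
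\begin{equation}\label{eq:YV}
 \E|Y_k|^2\lesssim\frac1{N\delta^4},\qquad \E|V_k|^4\lesssim\frac1{\delta^2},\qquad
 \frac1{|w|^2}\sum_{k\in I}\E_{k-1}|V_k|^2\lesssim L .
\end{equation}
Let $V_k'$ be $V_k\one\{|V_k|\le N^{1/3}\}$ minus its conditional mean. Then $\E|V_k-V_k'|\le2\E|V_k|^4/N$. Define
\begin{align*}
 M(w,\delta)&:=\frac1{|w|}\max_{n\in I}\Bigl|\sum_{k\le n}V_k'\Bigr|,\\
 \rho(w,\delta)&:=\frac1{|w|}\max_{n\in I}\Bigl|\sum_{k\le n}Y_k\Bigr|+\frac1{|w|}\sum_{k\in I}|V_k-V_k'|
 +\frac1{|w|^2}\sum_{k\in I}|Y_k|^2+\frac1{|w|^2}\Bigl|\sum_{k\in I}\bigl(|V_k|^2-\E_{k-1}|V_k|^2\bigr)\Bigr| .
\end{align*}
Doob's inequality, orthogonality of martingale differences and \eqref{eq:YV} give
\begin{equation}\label{eq:rho}
 \E\rho(w,\delta)\lesssim N^{-1/2}\delta^{-4}.
\end{equation}
The martingale defining $M$ has increments at most $3N^{-1/6}$ and predictable variation at most $CL$. Apply Lemma \ref{lem:mart}(i) to its real and imaginary parts and integrate the tail. With $p:=2\log\log N$, this gives
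\begin{equation}\label{eq:M}
 \bigl(\E M(w,\delta)^p\bigr)^{1/p}\lesssim\sqrt{pL}+pN^{-1/6}\lesssim\ell_N\sqrt L .
\end{equation}

Now sum \eqref{eq:step} over $k\le n$, where $n\in I$, and use \eqref{eq:stepbound}. The logarithmic factor there is at most $CL$. By Lemma \ref{lem:classical}(i),
\[
 \max_{n\le N}\Bigl|\frac1w\sum_{k\le n}x_{kk}+\frac1{w^2}\sum_{i<k\le n}\zeta_{ik}\Bigr|=O(\ell_N).
\]
By Lemma \ref{lem:apriori}(iii) and \eqref{eq:YV}, $|w|^{-2}\sum_{k\in I}|Q_k|^2=O(L+\rho)$. Hence, almost surely, for all large $N$,
\begin{equation}\label{eq:pointwise}
 \max_{n\in I(w,\delta)}|\Phi_n(w)|\le M(w,\delta)+O\bigl(\ell_N+L^2+L\rho(w,\delta)\bigr),
\end{equation}
with a constant independent of $N$, $w$ and $\delta$.

\emph{Step 3: averaging over $w$.} Let $\mathrm dA$ denote area measure. Choose a large deterministic $C_0$, and consider the inequalities
\begin{equation}\label{eq:avg}
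 \Bigl(\frac1N\int_{\mathcal D_N}M(w,\delta)^p\dif A\Bigr)^{1/p}\le C_0\delta^{-\varepsilon}\ell_N\sqrt L,\qquad
 \frac1N\int_{\mathcal D_N}\rho(w,\delta)\dif A\le\delta^2 .
\end{equation}
By \eqref{eq:M} and Markov's inequality, the first fails with probability at most $C\exp(-p)\delta^{\varepsilon p}$. By \eqref{eq:rho}, the second fails with probability at most $CN^{-1/2}\delta^{-6}$. The sum over $\delta$ is at most $C(\log N)^{-2}+CN^{-1/5}$, which is summable over powers of two. So, almost surely, \eqref{eq:avg} holds for all large $N$ and all $\delta$.

Let $N/2<n\le N$, $|E+\iu\eta|\le6$ and $\eta\ge20N^{-1/20}$. Choose $\delta\in(\eta/20,\eta/10]$. Choose $w_0\in\C^+$ with $|w_0|>\sqrt n$ and $z_n(w_0)=\sqrt n(E+\iu\eta)$. By \eqref{eq:zk},
\[
 |w_0|\le7\sqrt n,\qquad \im w_0\ge\eta\sqrt n,\qquad |w_0|-\sqrt n\ge\eta\sqrt n/2 .
\]
Consider the disc about $w_0$ of radius $\delta\sqrt N\le\eta\sqrt n/7$. It lies in $\mathcal D_N\cap\{|w|>\sqrt n\}$. Since $|z_n'|\le2$ there, $n\in I(w,\delta)$ for every $w$ in the disc. The function $\Phi_n$ is analytic on the disc. The mean value property, H\"older's inequality, \eqref{eq:pointwise} and \eqref{eq:avg} give
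\[
 |\Phi_n(w_0)|=O\bigl(\delta^{-2/p-\varepsilon}\ell_N\sqrt L+\ell_N+L^2\bigr)=O(\eta^{-3\varepsilon}\ell_n).
\]
Since $\im\log(E+\iu\eta-x)=\pi-\pi\int_x^\infty P_\eta(E-s)\dif s$, we have $\im\Phi_n(w_0)=-\pi(P_\eta*D_n)(E)$. Thus
\begin{equation}\label{eq:box}
 |(P_\eta*D_n)(E)|=O(\eta^{-3\varepsilon}\ell_n).
\end{equation}

\emph{Step 4: the remaining values of $E$ and $\eta$.} If $\eta<20N^{-1/20}$, then \eqref{eq:box} follows from $|P_\eta*D_n|\le\Delta_n\le n^{\varepsilon/20}$, valid for large $n$. So \eqref{eq:box} holds on the whole half-disc $|E+\iu\eta|\le6$, $\eta>0$.

For large $n$, $D_n$ is supported in $[-3,3]$. The odd extension of $E+\iu\eta\mapsto(P_\eta*D_n)(E)$ is then harmonic on $\C\setminus[-3,3]$ and vanishes at infinity. Average it over unit discs centred on the circle of radius $5$. Because $3\varepsilon<1$, \eqref{eq:box} shows that it is $O(\ell_n)$ on that circle. By the maximum principle it is $O(\ell_n)$ outside the circle as well. The finitely many remaining $n$ are covered by $\Delta_n\le n$.\qed

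\section{Proof of Theorem \ref{thm:lil}}\label{sec:lil}

We first show that
\begin{equation}\label{eq:sigma}
 |\kappa_h(t,f)|\le\sigma(f)\lesssim\|f\|_\alpha\qquad(h\in\mathcal S,\ 0\le t\le1).
\end{equation}
By \eqref{eq:J}, $|(J_mh_m)(t)|\le\|h_m'\|_{L^2}$, which gives the first inequality. For the second, let $f\in\mathcal B_\alpha$. Then $\|f(\cdot+s)-f\|_{L^\infty}\le\|f'(\cdot+s)-f'\|_{L^1}\le|s|^\alpha$. The periodic function $G(\theta)=f(2\cos\theta)$ is therefore $\alpha$-H\"older, and its total variation over a period is at most $2$. By Parseval's identity,
\[
 \sigma^2(f)\lesssim\sum_mm\hat f_m^2\lesssim\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{|G(\theta+s)-G(\theta)|^2}{s^2}\dif\theta\dif s\lesssim\int_{-\pi}^\pi|s|^{\alpha-1}\dif s\lesssim1 .
\]

Next we approximate by polynomials. Given $\varepsilon>0$, we claim that there is an integer $d$ such that each $f\in\mathcal B_\alpha$ can be written as
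\begin{equation}\label{eq:approx}
 f=q_f+g_f\quad\text{on }[-3,3],\qquad \|g_f\|_{\alpha/2}\le\varepsilon,
\end{equation}
where the degree of the polynomial $q_f$ and the moduli of its coefficients are at most $d$.

Let $g=f'-P_\eta*f'$. By \eqref{eq:poisson}, $\|g(\cdot+s)-g\|_{L^1}\lesssim\min(|s|^\alpha,\eta^\alpha)$, so $\|f-P_\eta*f\|_{\alpha/2}\lesssim\eta^{\alpha/2}$. Fix $\eta$ small. The first three derivatives of $P_\eta*f$ are bounded uniformly in $f\in\mathcal B_\alpha$. Approximate the second derivative on $[-4,4]$ by a Bernstein polynomial and integrate twice, with $q_f(0)=0$. This gives $q_f$ of bounded degree and coefficients such that $(P_\eta*f-q_f)'$ is as small as we wish in $C^1[-4,4]$. Multiply this derivative by a fixed smooth cutoff, equal to one on $[-3,3]$ and supported in $(-4,4)$. A suitable primitive of the product, added to $f-P_\eta*f$, is the required $g_f$.

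Let $B_{n,m}(t):=W_m(nt)/(\sqrt n\ell_n)$. By Theorem \ref{thm:asip} and the bound on Brownian oscillations over unit intervals,
\[
 \sup_{0\le t\le1}\bigl|\mathbb L_n(t,\phi_m)-\sigma_m(J_mB_{n,m})(t)\bigr|\to0\qquad\text{a.s.}
\]
For all large $k$, the spectrum of $H_k$ lies in $[-3,3]$, so $\Lambda_k(f)=\Lambda_k(q_f)+\Lambda_k(g_f)$. The finitely many other values of $k=\lfloor nt\rfloor$ contribute $o(1)$ to $\mathbb L_n$, uniformly in $f$. Apply Theorem \ref{thm:bound} and \eqref{eq:sigma} to $g_f$, with $\alpha/2$ in place of $\alpha$. Uniformly in $h\in\mathcal S$, we obtain
\begin{equation}\label{eq:final}
 \sup_{[0,1]\times\mathcal B_\alpha}|\mathbb L_n-\kappa_h|\le C_*\varepsilon+C_d\max_{m\le d}\|B_{n,m}-h_m\|_{L^\infty[0,1]}+o(1),
\end{equation}
where $C_*$ is almost surely finite and does not depend on $\varepsilon$.

By Lemma \ref{lem:classical}(iii), the infimum over $h\in\mathcal S$ of the maximum in \eqref{eq:final} tends to zero. For each fixed $h$, the maximum tends to zero along a subsequence. Let $\varepsilon\downarrow0$ along a sequence. The distance from $\mathbb L_n$ to $\{\kappa_h:h\in\mathcal S\}$ then tends to zero, and every $\kappa_h$ is a limit point.

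It remains to see that this set is compact. The set $\mathcal S$ is compact for coordinatewise uniform convergence. By \eqref{eq:sigma} and \eqref{eq:approx}, the map $h\mapsto\kappa_h$ is a uniform limit of continuous maps, and hence is continuous. This proves the theorem.

For Corollary \ref{cor:lil}, apply the theorem for all rational $\alpha$ and take $t=1$. Each function $\sqrt m\,u^{(m-1)/2}$ has norm one in $L^2[0,1]$. By \eqref{eq:J}, the sequence $((J_mh_m)(1))_m$ therefore ranges over all sequences with sum of squares at most one. Hence $\kappa_h(1,f)$ ranges over $[-\sigma(f),\sigma(f)]$. The values of $f$ outside $[-3,3]$ affect only finitely many $n$.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We begin with (i). Since $\Lambda_n(x)=n^{-1/2}\sum_{k\le n}x_{kk}$, Lemma \ref{lem:classical}(i) gives $\E x_{11}^2<\infty$. The strong law then yields
\[
 \Lambda_n(x^2)=\frac2nT_n+O(1),\qquad T_n:=\sum_{i<k\le n}\zeta_{ik}.
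\]
By the zero--one law, $\limsup|T_n|/(n\ell_n)$ is almost surely a finite constant.

Subtract independent copies from the $\zeta_{ik}$, list the differences column by column, and call their partial sums $Z_j$. Put $j_r=2^r(2^r-1)/2$. The increments $Z_{j_{r+1}}-Z_{j_r}$ are independent. Almost surely they are eventually bounded in modulus by $C2^r\ell_{2^r}$, for a deterministic $C$. The second Borel--Cantelli lemma and L\'evy's maximal inequality give
\[
 \sum_{r\geq2}\Prob\Bigl(\max_{j_r<j\le j_{r+1}}|Z_j-Z_{j_r}|>C2^r\ell_{2^r}\Bigr)<\infty .
\]
Thus $Z_j=O(\sqrt j\,\ell_j)$ almost surely. By Lemma \ref{lem:classical}(i), the symmetrization of $\zeta_{12}$ has finite variance. Hence $\nu_4<\infty$.

For (ii), write $f_g(x)=\int_{-\infty}^xg$ for $g\in L^1(\R)$. For integers $K\geq1$, define
\[
 \mathcal C_K:=\Bigl\{g\in L^1(\R):\Prob\Bigl(\sup_{n\ge3}|\Lambda_n(f_g)|/\ell_n\le K\Bigr)\ge1/K\Bigr\}.
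\]
Each map $g\mapsto\Lambda_n(f_g)=-\int gD_n$ is continuous, so $\mathcal C_K$ is closed by the reverse Fatou lemma. By Corollary \ref{cor:lil}, $\sigma(f_g)\le K$ for every $g\in\mathcal C_K\cap C_c^\infty$.

Suppose that $\mathcal C_K$ contains a ball. Since $\sigma$ is a seminorm, $\sigma(f_g)\le C\|g\|_{L^1}$ for all $g\in C_c^\infty$. Let $g$ run through an approximate identity at the origin. Fatou's lemma gives $\sigma(\one_{(0,\infty)})<\infty$. This is false, because the coefficients of $\one_{(0,\infty)}$ are $\sin(m\pi/2)/(\pi m)$. So every $\mathcal C_K$ is nowhere dense. By Baire's theorem some $g$ lies in none of them, and $f=f_g$ has the required property.\qed

\appendix
\section{Auxiliary lemmas}

\begin{lemma}[\citealp{HW,Str64,Str66}]\label{lem:classical}
Let $Z_n$ be the partial sums of i.i.d.\ centred variables with variance $s^2\in[0,\infty]$.
\begin{enumerate}[label=(\roman*)]
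\item Almost surely, $\limsup_n|Z_n|/(\sqrt n\ell_n)=s$.
\item If $s<\infty$, an extension of the probability space carries a standard Brownian motion $W$ such that $Z_n-sW(n)=o(\sqrt n\ell_n)$ almost surely.
\item Let $W$ be a standard Brownian motion in $\R^d$. Almost surely, $W(n\,\cdot)/(\sqrt n\ell_n)$ is relatively compact in $C([0,1],\R^d)$. Its limit points are the absolutely continuous $h$ with $h(0)=0$ and $\int_0^1|h'|^2\le1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Quadratic forms]\label{lem:quad}
Let $y\in\R^k$ have i.i.d.\ centred entries with variance one and fourth moment $\nu_4<\infty$.
\begin{enumerate}[label=(\roman*)]
\item For every deterministic complex symmetric $A$, $\E|y^{\top}Ay-\Tr A|^2\lesssim\|A\|_F^2$. If $A$ has zero diagonal, then $\E|y^{\top}Ay|^4\lesssim\|A\|_F^4$.
\item Let $A_k$ be deterministic real symmetric matrices with bounded operator norms. Suppose that $k^{-1}\sum_i(A_k)_{ii}^2\to a$ and $k^{-1}\Tr A_k^2\to b$. Then $k^{-1/2}(y^{\top}A_ky-\Tr A_k)$ converges in law to $N(0,(\nu_4-3)a+2b)$.
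\end{enumerate}
\end{lemma}

Part (ii) is Theorem 5.2 of \citet{CDF}. The first bound in (i) follows by expanding the square. For the second, apply the Burkholder--Minkowski inequality $\|\sum_jY_j\|_{L^4}^2\le C\sum_j\|Y_j\|_{L^4}^2$ for martingale differences to both sums in $2\sum_jy_j\sum_{i<j}A_{ij}y_i$.

\begin{lemma}[Martingales]\label{lem:mart}
Let $Y_k$ be real martingale differences, and let $\langle Y\rangle_n$ be the sum of their first $n$ conditional variances.
\begin{enumerate}[label=(\roman*)]
\item \citep{Fre} If $|Y_k|\le b$ for $k\le N$, then for $x,v>0$,
\[
 \Prob\Bigl(\max_{n\le N}\Bigl|\sum_{k\le n}Y_k\Bigr|\ge x,\ \langle Y\rangle_N\le v\Bigr)\le2\exp\Bigl(-\frac{x^2}{2(v+bx)}\Bigr).
\]
\item If $\sup_k\E Y_k^4<\infty$ and $\langle Y\rangle_n=o(n)$ almost surely, then $\sum_{k\le n}Y_k=o(\sqrt n\ell_n)$ almost surely.
\end{enumerate}
\end{lemma}

The next lemma is a weak form of the rigidity theorem of \citet[Theorem 3.6]{LY}. See also \citet{GNT}.

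\begin{lemma}[Rigidity]\label{lem:LY}
Fix $c,C,\varepsilon,K>0$. Let $X$ be an $n\times n$ real symmetric matrix with independent centred entries on and above the diagonal. Suppose that $\E X_{ij}^2=1$ and $\E X_{ij}^4\le C$ for $i<j$, that $\E X_{ii}^2\le C$, and that all entries are bounded in modulus by $n^{1/2-c}$. Then, for $n$ large,
\[
 \Prob\Bigl(\sup_E\bigl|\#\{i:\lambda_i(X/\sqrt n)\le E\}-nF(E)\bigr|>n^\varepsilon\Bigr)\le n^{-K}.
\]
\end{lemma}

\begin{lemma}[A priori estimates]\label{lem:apriori}
Let Assumptions \ref{asm:A} and \ref{asm:B} hold.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $\|H_n\|\to2$, and for every $\varepsilon>0$ we have $\Delta_n\le n^\varepsilon$ for all large $n$. Moreover, $\E\Delta_n^2\lesssim n$.
\item For $w\in\C^+$ with $|w|^2>k$, and with $v:=\im z_k$,
\[
 |e_k|\lesssim\frac{1+\Delta_{k-1}}v,\qquad \E\sum_{i<k}\Bigl|(R_k)_{ii}-\frac1w\Bigr|^2\lesssim\frac1{v^2}\Bigl(1+\frac k{v^2}\Bigr).
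\]
\item Almost surely, $\sum_{k\le n}(\xi_{k,1}^2+\xi_{k,2}^2)=O(n)$.
\end{enumerate}
\end{lemma}

\section{Proofs}

\subsection{Proof of Proposition \ref{pro:step}}\label{sec:step}

For $a,b\in\C^+$, the principal logarithm satisfies $\log a-\log b=\log(a/b)$. Since $z_{k-1}=z_k-1/w$,
\[
 \Tr\log(z_k-X_{k-1})-\Tr\log(z_{k-1}-X_{k-1})=-\Tr\log\Bigl(1-\frac{R_k}w\Bigr)=\frac k{w^2}+\frac{e_k}w-\Tr\psi\Bigl(\frac{R_k}w\Bigr).
\]
By the Schur complement formula, for $z\in\C^+$,
\[
 \Tr\log(z-X_k)-\Tr\log(z-X_{k-1})=\log\bigl(z-x_{kk}-y_k^{\top}(z-X_{k-1})^{-1}y_k\bigr).
\]
The last argument has imaginary part at least $\im z$. Both sides are therefore analytic on $\C^+$, and their branches agree as $z\to\iu\infty$. At $z=z_k$ this argument equals $w(1-u)$, where $u=(e_k+Q_k)/w$. The right side is then $\log w+\psi(u)-u$. Add the two identities and use \eqref{eq:Phi}. The terms $e_k/w$ cancel, which gives \eqref{eq:step}.

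If $|w|\im z_k\ge2$, the normal matrix $R_k/w$ has norm at most $1/2$. Hence $|\Tr\psi(R_k/w)|\le\|R_k\|_F^2/|w|^2$. Likewise $|\psi(u)|\le|u|^2$ when $|u|\le1/2$. When $|u|>1/2$, we use $|1-u|\ge\im z_k/|w|$ and $\im z_k\le|w|$ to get
\[
 |\psi(u)|\le\pi+2|u|+\log\frac{|w|}{\im z_k}\le C|u|^2\Bigl(1+\log\frac{|w|}{\im z_k}\Bigr).
\]
This proves \eqref{eq:stepbound}.\qed

\subsection{Proof of Lemma \ref{lem:mart}(ii)}

Let $Y_k'$ be $Y_k\one\{|Y_k|\le k^{1/3}\}$ minus its conditional mean. Then $\E|Y_k-Y_k'|\lesssim1/k$. So $\sum_kk^{-1/2}|Y_k-Y_k'|<\infty$ almost surely, and $\sum_{k\le n}(Y_k-Y_k')=o(\sqrt n)$. Also $\langle Y'\rangle_n\le\langle Y\rangle_n$.

Fix $\varepsilon>0$, and apply part (i) to $Y'$ with $x=\varepsilon\sqrt N\ell_N$, $v=\varepsilon^2N/4$ and $b=2N^{1/3}$. For large $N$, the bound is at most $2(\log N)^{-2}$, which is summable over powers of two. Almost surely $\langle Y'\rangle_N\le v$ for all large $N$. The Borel--Cantelli lemma gives $\max_{n\le N}|\sum_{k\le n}Y_k'|<\varepsilon\sqrt N\ell_N$ for all large powers of two. Since $\varepsilon$ is arbitrary, the claim follows.\qed

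\subsection{Proof of Lemma \ref{lem:apriori}}

(i) The convergence of the norm is the theorem of \citet{BY}. For the other claims, fix a small $\varepsilon>0$ and put $T=n^{1/2-\varepsilon}$. Let $\hat X$ be $X_n$ with every entry of modulus greater than $T$ replaced by zero. The number of replaced entries with $i\le j$ is a sum of independent indicators, with mean at most $C(n^2T^{-4}+nT^{-2})\lesssim n^{4\varepsilon}$. By Chernoff's bound, $X_n-\hat X$ has rank at most $2n^{5\varepsilon}$ outside an event of probability at most $\exp(-n^\varepsilon)$, for large $n$.

Let $b=\E\hat X_{12}$, $b'=\E\hat X_{11}$ and $s^2=\operatorname{Var}\hat X_{12}$. Then $|b|+|b'|\lesssim T^{-1}$ and $|1-s|\lesssim T^{-2}$. With $\one$ the vector of ones, write
\[
 \hat X=b\one\one^{\top}+(b'-b)I+s\tilde X .
\]
For large $n$, the matrix $\tilde X$ satisfies the hypotheses of Lemma \ref{lem:LY} with $c=\varepsilon/2$. A perturbation of rank $r$ changes the eigenvalue counting function by at most $r$. The shift and the dilation change $nF$ by at most $Cn(n^{-1/2}T^{-1}+T^{-2})\lesssim n^{2\varepsilon}$. Hence $\Prob(\Delta_n>n^{6\varepsilon})\le n^{-K}$ for every $K$ and all large $n$. The claims follow from the Borel--Cantelli lemma and $\Delta_n\le n$.

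(ii) Let $\tilde D(x):=\#\{i:\lambda_i(X_{k-1})\le x\}-kF(x/\sqrt k)$. The derivative of $t\mapsto tF(x/\sqrt t)$ is bounded uniformly in $x$ and $t$. Thus $|\tilde D|\le\Delta_{k-1}+C$. By \eqref{eq:gen} and analytic continuation, $k\int(z_k-\sqrt kx)^{-1}\musc(\mathrm dx)=k/w$. Integration by parts gives
\begin{equation}\label{eq:ek}
 e_k=-\int\frac{\tilde D(x)}{(z_k-x)^2}\dif x ,
\end{equation}
which proves the first bound.

For the second, fix $i<k$. Let $R^{(i)}$ be the resolvent at $z_k$ of $X_{k-1}$ with row and column $i$ removed. Let $y$ be the removed column without its diagonal entry. The Schur complement formula gives
\[
 w-\frac1{(R_k)_{ii}}=x_{ii}+\bigl(y^{\top}R^{(i)}y-\Tr R^{(i)}\bigr)+\bigl(\Tr R^{(i)}-\Tr R_k\bigr)+e_k .
\]
By interlacing, the third term has modulus at most $\pi/v$. By Lemma \ref{lem:quad}(i), the first bound and $\E\Delta_{k-1}^2\lesssim k$, the right side has second moment at most $C(1+k/v^2)$. Multiply by $(R_k)_{ii}/w$, whose modulus is at most $1/(v|w|)$. Summing the second moments over $i$ and using $k<|w|^2$ completes the proof of (ii).

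(iii) For $\xi_{k,1}$ this is the strong law. Next,
\[
 \xi_{k,2}^2=\frac1k\sum_{i<k}\zeta_{ik}^2+\frac1k\sum_{\substack{i,j<k\\i\ne j}}\zeta_{ik}\zeta_{jk}.
\]
The strong law gives $\sum_{i<k\le n}\zeta_{ik}^2=O(n^2)$. By summation by parts, the first terms therefore sum to $O(n)$. The second terms are independent over $k$, centred, and have bounded variances, so they sum to $o(n)$ almost surely.\qed

\end{document}
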